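\documentclass[a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}^{3}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\BMT}{\mathbf{BMT}}

\begin{document}
\title{The asymptotic $\Gamma$-BMT inequality by projection to $\mathbb{P}^{3}$}
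\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the asymptotic $\Gamma$-Bayer--Macr\`i--Toda inequality for smooth polarized complex threefolds.
 We push a tilt semistable object forward along a finite morphism to $\mathbb{P}^{3}$ and show that the resulting Harder--Narasimhan slopes lie in an interval of fixed length.
 On $\mathbb{P}^{3}$, the bound we need for the third Chern character comes from Serre duality.
 The proof uses only the basic theory of tilt stability.
 It needs neither the existence of Bridgeland stability conditions nor reduction to positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Bayer, Macr\`i and Toda conjectured an upper bound for the third Chern character of a tilt semistable object on a threefold \cite{BMT14}.
After Schmidt found a counterexample \cite{Sch17}, Bernardara--Macr\`i--Schmidt--Zhao proposed to correct the bound by a fixed curve class $\Gamma$ \cite{BMSZ17}.
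Rekuski recently proved the corrected bound at large volume, and showed that this case is enough for the Feyzbakhsh--Thomas rank reduction of Donaldson--Thomas invariants \cite{Rek26}.

We give a simpler proof of his result, \cite[Theorem 3.3]{Rek26}.
The notation is recalled in Section \ref{section:preliminaries}.

\begin{maintheorem}[Theorem \ref{theorem:main}]
 \label{maintheorem}
 For every smooth polarized complex threefold $(X,H)$ there are $t_{0}>0$ and $\Gamma\in N^{2}(X)_{\mathbb{Q}}$ with the following property, where $D=\frac12K_{X}$.
 If $w-\frac12b^{2}\geq t_{0}$ and $E\in\Coh_{b}^{D}(X)$ is $\nu_{b,w}^{D}$-semistable with $\nu_{b,w}^{D}(E)=b$, then
 \[
  \ch_{3}^{D+bH}(E)\leq\frac{w-\frac12b^{2}}{3}H^{2}\cdot\ch_{1}^{D+bH}(E)+\Gamma\cdot\ch_{1}^{D+bH}(E).
 \]
\end{maintheorem}

Formulas for $t_{0}$ and $\Gamma$ are given in \eqref{equation:constants}.

A known wall-crossing argument reduces Theorem \ref{maintheorem} to a single value of $w-\frac12b^{2}$.
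At that value it is enough to bound $\ch_{3}$ linearly in terms of $\ch_{1}$, with no attention to the constant.
The difficulty lies in finding such a bound at all.
It is easy on $\PP$, and our contribution is the following way to transfer it to $X$.
Here $h$ is the hyperplane class, so $\frac12K_{\PP}=-2h$.

\begin{mainproposition}[Proposition \ref{proposition:pushforward}]
 \label{mainproposition}
 Let $f:X\to\PP$ be a finite morphism with $f^{*}h=H$.
 There are constants $m,u,t_{0}>0$ such that, for every $E$ as in Theorem \ref{maintheorem} with $w-\frac12b^{2}=t_{0}$, the object $f_{*}E$ lies in $\Coh_{b}^{-2h}(\PP)$ and its $\nu^{-2h}_{b,\,u+b^{2}/2}$-Harder--Narasimhan factors have slopes in $[b-m,b+m]$.
\end{mainproposition}

For slope stability of sheaves the analogue is classical.
A semistable subsheaf $F\subseteq f_{*}E$ gives a nonzero map $f^{*}F\to E$.
The pushforward of its image is a quotient of $F\otimes f_{*}\cO_{X}$, hence of $F(-m)^{\oplus N}$ for a fixed $m$, and this bounds the slope of $F$.
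The obstacle for tilt stability is that $f_{*}$ and tensor products do not preserve tilted hearts.
We observe that the obstacle disappears at large volume.
Every object in the argument then has cohomology sheaves whose slopes are far from $b$, while each functor moves slopes by a bounded amount.

\subsection*{Relation to other work}
We know three earlier proofs of Theorem \ref{maintheorem}.
Rekuski takes the linear bound from Cheng--Feyzbakhsh \cite{CF26}.
They obtain it by identifying the heart of a Bridgeland stability condition that is constructed on a power of an elliptic curve, descended to $\mathbb{P}^{n}$, and restricted to $X$ \cite{Liu21,Li26,LLL26}.
Li--Liu--Perry--Zhao \cite{LLPZ26} start from the same existence results, and then use Frobenius pullbacks to reach all volumes.
The manuscript \cite{OAI26} also treats all volumes, using Hermitian--Einstein metrics, spectral estimates and Frobenius.
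The results of these last two papers are stronger than Theorem \ref{maintheorem}, and we do not recover them.
Our proof is independent of all these works and quotes no inequality involving $\ch_{3}$.

Sections \ref{section:preliminaries} and \ref{section:reduction} consist of known arguments.
The slope estimates in Lemma \ref{lemma:margin} go back to \cite{MP15,PT19}.
Lemma \ref{lemma:reduction} is the method of \cite[Section 5]{BMS16}, as used in \cite[Lemma 3.2]{Rek26} and in \cite{LLPZ26,OAI26}.
Lemma \ref{lemma:projectiveSpace} is a weak form of Macr\`i's theorem \cite{Mac14}, which we prove by the Euler characteristic argument used for Fano threefolds in \cite{Li19,BMSZ17}.

Section \ref{section:projection} also has antecedents.
The argument for sheaves sketched above is of the type found in \cite[Section 3]{Sim94}.
Li controls $F\otimes\iota_{*}\cO_{X}$ by a resolution by line bundles in order to restrict stability conditions along a closed immersion $\iota$ \cite{Li26}, building on Polishchuk \cite{Pol07}.
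The analogue of Lemma \ref{lemma:GRR} for $\iota$ is in \cite[Section 3]{CF26}.
The plan of bounding the Harder--Narasimhan slopes of a transform of $E$, and then estimating $\ch_{3}$ factor by factor, is carried out for Frobenius pullback in \cite{LLPZ26}.

\subsection*{Notation}
A smooth polarized threefold $(X,H)$ is a smooth connected projective threefold over $\mathbb{C}$ with an ample integral divisor.
We write $N^{\bullet}(X)$ for its numerical Chow ring, $\cH^{i}(E)$ for the cohomology sheaves of $E\in\Db(X)$, and $\ch^{B}=\exp(-B)\cdot\ch$.
On every threefold, including $(\PP,h)$, the twist $D$ is half the canonical class, and we drop it from the notation for hearts and slopes.
For $b\in\mathbb{R}$ we set
\[
 v_{i}^{b}(E)=H^{3-i}\cdot\ch_{i}^{D+bH}(E),\qquad\text{so that}\qquad v_{i}^{b+x}=\sum_{j=0}^{i}\frac{(-x)^{j}}{j!}v_{i-j}^{b}.
\]
We abbreviate $v_{0}^{b}$ to $v_{0}$.

\section{Preliminaries}
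\label{section:preliminaries}
Let $(X,H)$ be a smooth polarized threefold.

\subsection{Slope stability}
The slope of a nonzero sheaf $E$ is $\mu(E)=v_{1}^{0}(E)/v_{0}(E)$, or $+\infty$ if $E$ is torsion.
We write $\mu^{+}(E)$ and $\mu^{-}(E)$ for the slopes of its first and last Harder--Narasimhan (HN) factors.
These are the largest slope of a nonzero subsheaf and the smallest slope of a nonzero quotient.
We put $\mu^{\pm}(0)=\mp\infty$.

The discriminant
\[
 \Delta=(v_{1}^{b})^{2}-2v_{0}v_{2}^{b}
\]
does not depend on $b$ and takes values in $\frac14\mathbb{Z}$ on $\Db(X)$.
It is nonnegative on $\mu$-semistable sheaves, by the Bogomolov--Gieseker inequality and the Hodge index theorem.

\subsection{Tilt stability}
For $b\in\mathbb{R}$, the tilted heart $\Coh_{b}(X)$ consists of the objects $E\in\Db(X)$ with cohomology only in degrees $-1$ and $0$ such that
\[
 \mu^{+}(\cH^{-1}(E))\leq b<\mu^{-}(\cH^{0}(E)).
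\]
It is the heart of a bounded $t$-structure, so an exact triangle whose three terms lie in $\Coh_{b}(X)$ is a short exact sequence there.

For $w>\frac12b^{2}$ the tilt slope is $\nu_{b,w}=(v_{2}^{0}-wv_{0})/v_{1}^{b}$, with value $+\infty$ when $v_{1}^{b}=0$.
We use the coordinate $t=w-\frac12b^{2}>0$ in place of $w$, and mark this with a semicolon:
\[
 \nu_{b;t}=\nu_{b,\,t+b^{2}/2}=b+\frac{v_{2}^{b}-tv_{0}}{v_{1}^{b}}.
\]
An object $E$ is \emph{$\nu_{b;t}$-semistable} if it is a nonzero object of $\Coh_{b}(X)$ and $\nu_{b;t}(F)\leq\nu_{b;t}(E/F)$ for all subobjects $0\neq F\subsetneq E$.
For $j\in\mathbb{Z}$ we have $v_{i}^{b+j}(E(jH))=v_{i}^{b}(E)$, and therefore
\begin{equation}
 \label{equation:twist}
 E\text{ is $\nu_{b;t}$-semistable of slope }\theta\iff E(jH)\text{ is $\nu_{b+j;t}$-semistable of slope }\theta+j.
\end{equation}

Lemmas \ref{lemma:basic} and \ref{lemma:walls} list everything we quote about tilt stability.

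\begin{lemma}[{\cite[Lemmas 3.2.1 and 3.2.4, Corollary 7.3.2]{BMT14}, \cite[Theorem 3.5, Corollary 3.11, Proposition 12.2]{BMS16}}]
 \label{lemma:basic}
 Let $b\in\mathbb{R}$ and $t>0$.
 \begin{enumerate}
  \item Every nonzero $E\in\Coh_{b}(X)$ has a $\nu_{b;t}$-HN filtration.
  It satisfies $v_{1}^{b}(E)\geq0$, and if equality holds then $v_{2}^{b}(E)-tv_{0}(E)\geq0$.
  \item Every $\nu_{b;t}$-semistable object has $\Delta\geq0$.
  \item For a line bundle $L$ on $\PP$, whichever of $L$ and $L[1]$ lies in $\Coh_{b}(\PP)$ is $\nu_{b;t}$-semistable.
 \end{enumerate}
\end{lemma}

We write $\nu_{b;t}^{+}(E)$ and $\nu_{b;t}^{-}(E)$ for the slopes of the first and last HN factors, with $\nu_{b;t}^{\pm}(0)=\mp\infty$.
As usual, (1) implies that nonzero subobjects of $E^{\oplus N}$ have slope at most $\nu_{b;t}^{+}(E)$, and nonzero quotients have slope at least $\nu_{b;t}^{-}(E)$.
In particular, $\Hom(E,F)=0$ if $\nu_{b;t}^{-}(E)>\nu_{b;t}^{+}(F)$.

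\subsection{Walls for tilt stability}
The first statement below says that an object stays semistable along its numerical wall.
The second says that the discriminant drops at an actual wall.

\begin{lemma}[{\cite[Lemma 4.3, Corollary 3.10, Propositions 12.2 and 12.5]{BMS16}}]
 \label{lemma:walls}
 Let $E\in\Db(X)$.
 \begin{enumerate}
  \item If $E$ is $\nu_{b;t}$-semistable of slope $\theta<+\infty$, then it is $\nu_{b';t'}$-semistable of slope $\theta$ whenever $t'>0$ and $2t'+(b'-\theta)^{2}=2t+(b-\theta)^{2}$.
  \item In the open set $\{(b,t):t>0,\ v_{1}^{b}(E)>0\}$, the locus where $E$ is $\nu_{b;t}$-semistable is closed.
  At a point of this locus which is not an interior point, $E$ is an extension of two $\nu_{b;t}$-semistable objects, each of slope $\nu_{b;t}(E)$ and of discriminant less than $\Delta(E)$.
 \end{enumerate}
\end{lemma}

\subsection{Slopes of cohomology sheaves}
We need a measure of how far an object is from leaving the tilted heart.

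\begin{definition}
 Suppose $E\in\Db(X)$ has cohomology only in degrees $-1$ and $0$.
 Its \emph{margin} at $\theta\in\mathbb{R}$ is
 \[
  \rho_{\theta}(E)=\min\left\{\theta-\mu^{+}(\cH^{-1}(E)),\ \mu^{-}(\cH^{0}(E))-\theta\right\}.
 \]
\end{definition}

Thus $E\in\Coh_{b}(X)$ whenever $|b-\theta|<\rho_{\theta}(E)$.

\begin{lemma}
 \label{lemma:margin}
 Let $E\in\Coh_{b}(X)$, $t>0$ and $\theta\in\mathbb{R}$.
 \begin{enumerate}
  \item If $E$ is $\nu_{b;t}$-semistable of slope $\theta$, then $\rho_{\theta}(E)\geq\sqrt{2t}$.
  \item If $F$ is a subobject of $E$ with $\nu_{b;t}^{-}(F)\geq\theta$, or a quotient of $E$ with $\nu_{b;t}^{+}(F)\leq\theta$, then $\rho_{\theta}(F)\geq\min\{\rho_{\theta}(E),\sqrt{2t}\}$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 If $F$ is a subobject of $E$, then $\cH^{-1}(F)$ is a subsheaf of $\cH^{-1}(E)$.
 If $F$ is a quotient of $E$, then $\cH^{0}(F)$ is a quotient of $\cH^{0}(E)$.
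 So both parts follow from two implications for $F\in\Coh_{b}(X)$:
 \[
  \nu_{b;t}^{-}(F)\geq\theta\implies\mu^{-}(\cH^{0}(F))\geq\theta+\sqrt{2t},\qquad
  \nu_{b;t}^{+}(F)\leq\theta\implies\mu^{+}(\cH^{-1}(F))\leq\theta-\sqrt{2t}.
 \]

 For the first, we may assume $\cH^{0}(F)$ has positive rank.
 Let $G$ be its last $\mu$-HN factor and put $x=\mu(G)-b>0$.
 Then $G$ is a quotient of $F$ in $\Coh_{b}(X)$, and $\Delta(G)\geq0$ gives
 $\theta\leq\nu_{b;t}(G)\leq b+\frac{x}{2}-\frac{t}{x}$.
 Hence $\mu(G)-\theta\geq\frac{x}{2}+\frac{t}{x}\geq\sqrt{2t}$.

 For the second, we may assume $\cH^{-1}(F)\neq0$.
 Let $G$ be its first $\mu$-HN factor.
 Then $G[1]$ is a subobject of $F$, so it has finite tilt slope and $x=b-\mu(G)>0$.
 Now $\Delta(G)\geq0$ gives
 $\theta\geq\nu_{b;t}(G[1])\geq b-\frac{x}{2}+\frac{t}{x}$.
 Hence $\theta-\mu(G)\geq\frac{x}{2}+\frac{t}{x}\geq\sqrt{2t}$.
\end{proof}

\section{Reduction to one volume and the case of projective space}
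\label{section:reduction}
In this section we reduce Theorem \ref{maintheorem} to one value of $t$, and prove it for $\PP$.
For $\Gamma\in N^{2}(X)_{\mathbb{Q}}$ put
\[
 \delta_{b;t}(E)=v_{3}^{b}(E)-\frac{t}{3}v_{1}^{b}(E)-\Gamma\cdot\ch_{1}^{D+bH}(E).
\]
We say that $(X,H)$ satisfies $\BMT(t,\Gamma)$ if $\delta_{b;t}(E)\leq0$ for all $b\in\mathbb{R}$ and all $\nu_{b;t}$-semistable $E$ of slope $b$.

\begin{lemma}[{cf.\ \cite[Section 5]{BMS16}, \cite[Lemma 3.2]{Rek26}}]
 \label{lemma:reduction}
 If $t_{0}>0$ and $\Gamma\cdot H\geq0$, then $\BMT(t_{0},\Gamma)$ implies $\BMT(t,\Gamma)$ for all $t\geq t_{0}$.
\end{lemma}
\begin{proof}
 Let $E$ be $\nu_{b_{1};t_{1}}$-semistable of slope $b_{1}$, with $t_{1}\geq t_{0}$.
 We prove $\delta_{b_{1};t_{1}}(E)\leq0$ by induction on $\Delta(E)\in\frac14\mathbb{Z}_{\geq0}$, for all such $(b_{1},t_{1})$ at once.

 Put $r=v_{0}(E)$ and $c(t)=\sqrt{\Delta(E)+2tr^{2}}$.
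 The slope condition says that $v_{1}^{b_{1}}(E)>0$ and $v_{2}^{b_{1}}(E)=t_{1}r$.
 So $c(t_{1})=v_{1}^{b_{1}}(E)$, and $c(t)>0$ for all $t>0$.
 Define $b(t)$ by $v_{1}^{b(t)}(E)=c(t)$ if $r\neq0$, and by $b(t)=b_{1}$ if $r=0$.
 In both cases
 \[
  b(t_{1})=b_{1},\qquad v_{2}^{b(t)}(E)=tr,\qquad \frac{db}{dt}=-\frac{r}{c},\qquad \frac{dc}{dt}=\frac{r^{2}}{c}.
 \]
 In particular $\nu_{b(t);t}(E)=b(t)$.
 With $g=\Gamma\cdot H/H^{3}\geq0$, the function $\delta(t)=\delta_{b(t);t}(E)$ satisfies
 \[
  \frac{d\delta}{dt}=\frac{tr^{2}}{c}-\frac{c}{3}-\frac{tr^{2}}{3c}-\frac{gr^{2}}{c}=-\frac{\Delta(E)+3gr^{2}}{3c}\leq0.
 \]

 By Lemma \ref{lemma:walls}(2) there is a least $t_{*}\in[t_{0},t_{1}]$ for which $E$ is $\nu_{b(t_{*});t_{*}}$-semistable.
 It suffices to show $\delta(t_{*})\leq0$.
 If $t_{*}=t_{0}$, this is the hypothesis.
 Otherwise the same lemma writes $E$ as an extension of two $\nu_{b(t_{*});t_{*}}$-semistable objects of slope $b(t_{*})$ and smaller discriminant.
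 The induction hypothesis applies to both, and $\delta_{b(t_{*});t_{*}}$ is additive.
\end{proof}

\begin{lemma}[{cf.\ \cite{Mac14,Li19}}]
 \label{lemma:projectiveSpace}
 The pair $(\PP,h)$ satisfies $\BMT(t,\frac13h^{2})$ for all $t\geq\frac12$.
\end{lemma}
\begin{proof}
 By Lemma \ref{lemma:reduction} we may take $t=\frac12$.
 Let $F$ be $\nu_{b;1/2}$-semistable of slope $b$.
 By \eqref{equation:twist} we may assume $|b|\leq\frac12$.

 Since $\mu(\cO)=2$ and $\mu(\cO(-4))=-2$, the objects $\cO$ and $\cO(-4)[1]$ lie in $\Coh_{b}(\PP)$, and they are semistable by Lemma \ref{lemma:basic}(3).
 Their tilt slopes are $b+\frac{x^{2}-1}{2x}$, with $x=2-b>1$ and $x=-2-b<-1$ respectively.
 The first is larger than $b$ and the second is smaller.
 Using Serre duality, we get
 \[
  \Hom(\cO,F)=0,\qquad\Hom(\cO,F[2])=\Hom(F,\cO(-4)[1])^{\vee}=0.
 \]
 As $\Hom(\cO,F[i])=0$ unless $-1\leq i\leq3$, it follows that $\chi(F)\leq0$.

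 Write $(r,c,d,e)=(v_{0},v_{1}^{b},v_{2}^{b},v_{3}^{b})(F)$.
 Then $d=r/2$, so $\Delta(F)\geq0$ gives $|r|\leq c$.
 Since $\td(\PP)=\exp(2h)(1-\frac16h^{2})$, Riemann--Roch reads
 \[
  0\geq\chi(F)=v_{3}^{0}(F)-\frac16v_{1}^{0}(F)=e+\left(\frac{b^{2}}{2}-\frac16\right)c+\left(\frac{b}{3}+\frac{b^{3}}{6}\right)r\geq e-\frac{c}{6}-\frac{c}{3}.\qedhere
 \]
\end{proof}

We will use this for objects whose slope is only close to $b$.

\begin{corollary}
 \label{corollary:boundedSlope}
 Let $m\geq1$ and $u\geq m+1$.
 If $F\in\Coh_{b}(\PP)$ is $\nu_{b;u}$-semistable with slope in $[b-m,b+m]$, then $v_{3}^{b}(F)\leq2mu\,v_{1}^{b}(F)$.
\end{corollary}
\begin{proof}
 Define $(r,c,d,e)$ as above and write the slope as $b+x$.
 Then $c>0$, $|x|\leq m$ and $d=ur+xc$.
 If $|r|>c$, then $\Delta(F)=c^{2}-2ur^{2}-2xrc\leq(1-2u+2m)r^{2}<0$, which is impossible.
 So $|r|\leq c$ and $|d|\leq2uc$.

 By Lemma \ref{lemma:walls}(1), $F$ is $\nu_{b+x;\,u+x^{2}/2}$-semistable of slope $b+x$.
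 Lemma \ref{lemma:projectiveSpace} gives
 \[
  e-xd+\frac{x^{2}}{2}c-\frac{x^{3}}{6}r\leq\left(\frac{u}{3}+\frac{x^{2}}{6}+\frac13\right)(c-xr).
 \]
 Substituting $ur=d-xc$, we obtain
 \[
  e\leq\frac{uc+2xd+(c-xr)}{3}\leq\frac{u+4mu+(1+m)}{3}\,c\leq2muc.\qedhere
 \]
\end{proof}

\section{Pushing forward to projective space}
\label{section:projection}
In this section we prove Proposition \ref{mainproposition} and deduce Theorem \ref{maintheorem}.
Until the last subsection we assume that $H$ is very ample.

\subsection{A finite projection}
Four general sections of $\cO_{X}(H)$ define a finite morphism $f:X\to\PP$ with $f^{*}h=H$.
Fix any such morphism.
It is flat because both threefolds are smooth, so $\cA=f_{*}\cO_{X}$ is a vector bundle.
The functor $f_{*}$ sends nonzero objects to nonzero objects.
Its left adjoint is $f^{*}$ and its right adjoint is $f^{!}=f^{*}(-)\otimes\omega_{X/\PP}$.
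All three functors are exact on coherent sheaves, and
\begin{equation}
 \label{equation:projection}
 f_{*}f^{*}F\cong F\otimes\cA,\qquad f_{*}f^{!}F\cong F\otimes\cA^{\vee}.
\end{equation}

Choose an integer $m\geq1$ such that $\cA(m)$ is globally generated.
This gives two dual exact sequences of vector bundles
\begin{equation}
 \label{equation:presentation}
 0\to\cK\to\cO(-m)^{\oplus N}\to\cA\to0,\qquad
 0\to\cA^{\vee}\to\cO(m)^{\oplus N}\to\cK^{\vee}\to0.
\end{equation}
Then choose an integer $a\geq m$ such that $V(a)$ is globally generated for each $V\in\{\cA,\cA^{\vee},\cK,\cK^{\vee}\}$.
Finally, put
\[
 \gamma=\frac{H^{2}}{6}-\frac{\ch_{2}(T_{X})}{12}\in N^{2}(X)_{\mathbb{Q}},\qquad\kappa=\frac{\gamma\cdot H}{H^{3}},
\]
and
\begin{equation}
 \label{equation:constants}
 s=9a^{2}+|\kappa|,\qquad u=s+\kappa,\qquad t_{0}=s+\frac{m^{2}}{2},\qquad\Gamma=2muH^{2}-\gamma.
\end{equation}
Each of $\sqrt{2s}$, $\sqrt{2u}$ and $\sqrt{2t_{0}}$ is larger than $4a$.

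\begin{lemma}
 \label{lemma:GRR}
 For $E\in\Db(X)$ and $b\in\mathbb{R}$ we have $v_{0}(f_{*}E)=v_{0}(E)$, $v_{1}^{b}(f_{*}E)=v_{1}^{b}(E)$, and
 \[
  v_{2}^{b}(f_{*}E)=v_{2}^{b}(E)+\kappa v_{0}(E),\qquad v_{3}^{b}(f_{*}E)=v_{3}^{b}(E)+\gamma\cdot\ch_{1}^{D+bH}(E).
 \]
 In particular, $f_{*}$ preserves $\mu$, and $\nu_{b;u}(f_{*}E)=\nu_{b;s}(E)$.
\end{lemma}
\begin{proof}
 We have $\td(X)=\exp(-D)(1-\frac{1}{12}\ch_{2}(T_{X}))$ and $\td(\PP)=\exp(2h)(1-\frac16h^{2})$.
 Grothendieck--Riemann--Roch therefore gives $\ch^{-2h+bh}(f_{*}E)=f_{*}\bigl((1+\gamma)\cdot\ch^{D+bH}(E)\bigr)$.
\end{proof}

\begin{lemma}
 \label{lemma:functors}
 Let $\Phi$ be one of $f_{*}$, $f^{*}$, $f^{!}$, or $-\otimes V$ with $V\in\{\cA,\cA^{\vee},\cK,\cK^{\vee}\}$.
 Then every sheaf $G$ in the source of $\Phi$ satisfies
 \[
  \mu^{+}(\Phi G)\leq\mu^{+}(G)+a,\qquad\mu^{-}(\Phi G)\geq\mu^{-}(G)-a.
 \]
 Consequently $\Phi$ lowers margins by at most $a$.
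\end{lemma}
\begin{proof}
 Both $V(a)$ and $V^{\vee}(a)$ are globally generated.
 So $G\otimes V$ is a quotient of a direct sum of copies of $G(-a)$, and a subsheaf of a direct sum of copies of $G(a)$.
 This settles the case of $-\otimes V$.

 Since $f_{*}$ is exact and preserves $\mu$, every sheaf $E$ on $X$ satisfies $\mu^{+}(E)\leq\mu^{+}(f_{*}E)$ and $\mu^{-}(E)\geq\mu^{-}(f_{*}E)$.
 The cases of $f^{*}$ and $f^{!}$ now follow from \eqref{equation:projection} and the first case.

 For $f_{*}$, let $G\neq0$ and let $F^{+}$ and $F^{-}$ be the first and last HN factors of $f_{*}G$.
 Adjunction gives nonzero maps $f^{*}F^{+}\to G$ and $G\to f^{!}F^{-}$.
 Hence
 \[
  \mu(F^{+})-a\leq\mu^{-}(f^{*}F^{+})\leq\mu^{+}(G),\qquad
  \mu^{-}(G)\leq\mu^{+}(f^{!}F^{-})\leq\mu(F^{-})+a.
 \]

 The statement about margins follows because $\Phi$ commutes with each $\cH^{i}$.
\end{proof}

\subsection{Tilt slopes of the pushforward}
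We can now run the argument from the introduction in the tilted heart.

\begin{proposition}
 \label{proposition:pushforward}
 Let $E\in\Coh_{b}(X)$ be $\nu_{b;t_{0}}$-semistable of slope $b$.
 Then $f_{*}E\in\Coh_{b}(\PP)$ and
 \[
  b-m\leq\nu_{b;u}^{-}(f_{*}E)\leq\nu_{b;u}^{+}(f_{*}E)\leq b+m.
 \]
\end{proposition}
\begin{proof}
 All margins in this proof are taken at $\theta=b$.
 Since $a\geq m$, an object of margin $>a$ lies in each of $\Coh_{b-m}$, $\Coh_{b}$ and $\Coh_{b+m}$.

 By Lemma \ref{lemma:margin}(1), $E$ has margin $>4a$.
 By Lemma \ref{lemma:functors}, $f_{*}E$ has margin $>3a$, so it lies in $\Coh_{b}(\PP)$.
 Also $2t_{0}=2s+m^{2}$, so Lemma \ref{lemma:walls}(1) shows that
 \begin{equation}
  \label{equation:moved}
  E\text{ is $\nu_{b\pm m;s}$-semistable of slope }b.
 \end{equation}

 \emph{Upper bound.}
 Suppose the first $\nu_{b;u}$-HN factor $F$ of $f_{*}E$ has slope greater than $b+m$, possibly $+\infty$.
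 Put $b'=b-m$ and $G=f^{*}F$.
 By Lemma \ref{lemma:margin}(2), $F$ has margin $>3a$.
 So $G$ has margin $>2a$ and lies in $\Coh_{b'}(X)$.
 Its HN filtration gives an exact sequence in $\Coh_{b'}(X)$
 \[
  0\to G'\to G\to G''\to0,\qquad\nu_{b';s}^{-}(G')>b\geq\nu_{b';s}^{+}(G'').
 \]
 We have $\Hom(G,E)\neq0$ by adjunction and $\Hom(G',E)=0$ by \eqref{equation:moved}, so $G''\neq0$.
 By Lemma \ref{lemma:margin}(2), $G'$ and $G''$ have margin $>2a$.

 Using \eqref{equation:projection} and \eqref{equation:presentation}, we get exact triangles
 \[
  F\otimes\cK\to F(-m)^{\oplus N}\to f_{*}G,\qquad f_{*}G'\to f_{*}G\to f_{*}G''.
 \]
 By \eqref{equation:twist}, $F(-m)$ is $\nu_{b';u}$-semistable of slope greater than $b$.
 Every other term has margin $>a$ by Lemma \ref{lemma:functors}.
 So both triangles are short exact sequences in $\Coh_{b'}(\PP)$, and $f_{*}G''$ is a nonzero quotient of $F(-m)^{\oplus N}$.
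 Lemma \ref{lemma:GRR} now gives the contradiction
 \[
  b<\nu_{b';u}(f_{*}G'')=\nu_{b';s}(G'')\leq b.
 \]

 \emph{Lower bound.}
 This is the dual argument.
 Suppose the last $\nu_{b;u}$-HN factor $F$ of $f_{*}E$ has slope less than $b-m$.
 Put $b'=b+m$ and $G=f^{!}F$.
 As before, $F$ has margin $>3a$, and there is an exact sequence in $\Coh_{b'}(X)$
 \[
  0\to G'\to G\to G''\to0,\qquad\nu_{b';s}^{-}(G')\geq b>\nu_{b';s}^{+}(G''),
 \]
 whose terms have margin $>2a$.
 We have $\Hom(E,G)\neq0$ by adjunction and $\Hom(E,G'')=0$ by \eqref{equation:moved}, so $G'\neq0$.
 In the triangles
 \[
  f_{*}G'\to f_{*}G\to f_{*}G'',\qquad f_{*}G\to F(m)^{\oplus N}\to F\otimes\cK^{\vee},
 \]
 the object $F(m)$ is $\nu_{b';u}$-semistable of slope less than $b$, and every other term has margin $>a$.
 So $f_{*}G'$ is a nonzero subobject of $F(m)^{\oplus N}$ in $\Coh_{b'}(\PP)$.
 This gives the contradiction
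 \[
  b>\nu_{b';u}(f_{*}G')=\nu_{b';s}(G')\geq b.\qedhere
 \]
\end{proof}

\subsection{Proof of Theorem \ref{maintheorem}}
In the notation of Section \ref{section:reduction}, the theorem reads as follows.

\begin{theorem}
 \label{theorem:main}
 For every smooth polarized threefold $(X,H)$ there are $t_{0}>0$ and $\Gamma\in N^{2}(X)_{\mathbb{Q}}$ such that $\BMT(t,\Gamma)$ holds for all $t\geq t_{0}$.
 If $H$ is very ample, one can take the values in \eqref{equation:constants}.
\end{theorem}
\begin{proof}
 Replacing $(H,b,t)$ by $(kH,b/k,t/k^{2})$ leaves the tilted heart and $\delta_{b;t}$ unchanged, and divides the tilt slope by $k$.
 So if $(t_{0},\Gamma)$ works for $kH$, then $(k^{2}t_{0},\Gamma)$ works for $H$.
 We may therefore assume that $H$ is very ample, and use the constants in \eqref{equation:constants}.

 Let $E$ be $\nu_{b;t_{0}}$-semistable of slope $b$.
 We have $u\geq9a^{2}\geq m+1$.
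 So by Proposition \ref{proposition:pushforward}, Corollary \ref{corollary:boundedSlope} applies to every $\nu_{b;u}$-HN factor of $f_{*}E$.
 Summing over the factors and using Lemma \ref{lemma:GRR}, we find
 \[
  v_{3}^{b}(E)+\gamma\cdot\ch_{1}^{D+bH}(E)=v_{3}^{b}(f_{*}E)\leq2mu\,v_{1}^{b}(f_{*}E)=2mu\,H^{2}\cdot\ch_{1}^{D+bH}(E).
 \]
 That is, $v_{3}^{b}(E)\leq\Gamma\cdot\ch_{1}^{D+bH}(E)$.
 Since $v_{1}^{b}(E)>0$, this proves $\BMT(t_{0},\Gamma)$.
 Finally $\Gamma\cdot H/H^{3}=2mu-\kappa\geq u-\kappa=s>0$, so Lemma \ref{lemma:reduction} gives $\BMT(t,\Gamma)$ for all $t\geq t_{0}$.
\end{proof}

\end{document}
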